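\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}

\title{A Duality-Based Lower Bound for Exact Change-in-Slope Detection in Equally Spaced Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Detecting changes in slope, also called $\ell_0$ trend filtering, means fitting a continuous piecewise linear function to an equally spaced time series by least squares, with a penalty on each change. Exact algorithms rely on pruning and are fast in practice, but whether the problem can be solved in polynomial time has remained open. We show that it cannot, unless $\mathrm{FPT}=\mathrm{W[1]}$. Under the Exponential Time Hypothesis, no algorithm runs in time $L^{o(\log L)}$ on inputs of $L$ bits, or in time $F(K)L^{o(\sqrt K)}$ for $K$ changes. The obstacle is that equal spacing fixes the quadratic term of the cost of every segmentation, so a reduction controls only the affine terms. We reverse a dual test like that of the DUST method: the Lagrange multipliers are chosen first and the data are computed from them. We then construct many segmentations whose quadratic terms agree to super-polynomial precision. The results hold for both integer and real change locations.
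\end{abstract}

\section{Introduction}
\label{sec:intro}

Fitting a broken line with unknown joints is an old problem of regression analysis, studied since the 1960s \cite{hudson,bellmanroth}. It is routinely used to describe trends in cancer rates \cite{joinpoint} and in surface temperatures \cite{beaulieu}. In such applications the observations are equally spaced in time, and the joints are interpreted as change points.

We study the cost of computing the best fit exactly. If the fitted function may jump, the segments are independent and dynamic programming takes quadratic time \cite{jackson}, or often much less with pruning \cite{pelt,fpop,dust}. Continuity ties the segments together. Fearnhead, Maidstone and Letchford \cite{cpop} deal with this in their exact algorithm CPOP by storing one quadratic function for each segmentation that has not been pruned. They note that it is unclear whether the problem is NP-hard. Narula and Dey \cite{naruladey} recalled this question in November 2026, and gave polynomial algorithms for a single change shared by several series.

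The other available methods leave the question unanswered. Enumeration finds $K$ changes among $n$ points in time $n^{O(K)}$ \cite{hudson,arora}. Mixed-integer formulations are exact, but have no polynomial guarantee \cite{mip}. The $\ell_1$ trend filter \cite{l1tf} solves a convex surrogate. Hardness is known for related problems with more freedom in the input, such as indirect measurements \cite{weinmann} or ReLU networks with two input variables \cite{froese}. Moreover, Aronov et al.\ \cite{aronov} gave a fully polynomial approximation scheme for fits with $K$ joints. A lower bound must therefore rest on extremely small differences of cost.

Equal spacing makes such differences hard to control. As an example, take four consecutive segments of a large length $H$, zero data, and prescribed end values $x$ and $x'$. The least residual sum of squares is close to
\[
\frac{H}{336}\big(97x^2-2xx'+97x'^2\big).
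\]
The cross term is small, so the interaction between two changes decays geometrically with the number of changes between them. Moving one change by one time step perturbs the quadratic form by an inverse power of $H$, which is enough to drown the distant interactions. There are no observation times or weights to adjust in compensation, and the data affect only the affine part of the cost.\\

One step of our proof draws on the DUST method of Runge, Truong and Quern\'e \cite{dust}, designed for independent segments. DUST discards a candidate change by evaluating a Lagrangian bound at one multiplier and comparing it with a threshold. The bound has a closed form because all candidates are built on one convex function. We construct hard instances in two steps. First, using a similar dual test, we choose multipliers that discard all segmentations outside a prescribed family, and we derive the data from them. Second, we obtain an analogue of the common convex term, which is missing in the slope problem, by finding many segmentations with almost the same quadratic form. The cost of the surviving segmentations then has a closed form, namely the square of a subset sum. This rules out a polynomial algorithm under standard hypotheses. We do not prove NP-hardness, and Remark~\ref{rem:limit} explains where the method stops.\\

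Section~\ref{sec:problem} states the problem, the main theorem and the dual test. Section~\ref{sec:dual} builds a time series from its multipliers. Section~\ref{sec:twins} constructs segmentations sharing their convex term, and Section~\ref{sec:application} derives the lower bounds. The longer proofs are collected in the appendices.

\section{Change-in-slope problem and its dual description}
\label{sec:problem}

\subsection{Model and optimisation problem}

The data are rational numbers $y_0,\ldots,y_n$, observed at times $0,\ldots,n$. A \emph{fit with $k$ changes} is a function
\begin{equation}\label{eq:fit}
f(t)=c_0+c_1t+\sum_{i=1}^k\delta_i(t-t_i)_+\,,\qquad 0<t_1<\cdots<t_k<n\,,\quad \delta_i\ne0\,.
\end{equation}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean scalar product and norm of the values at $0,\ldots,n$. The constrained and penalised global costs are
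\[
Q_K=\inf_{f:\ k\le K}\|y-f\|^2\,,\qquad Q^\beta=\inf_f\big\{\|y-f\|^2+\beta k\big\}\,.
\]
In each of them the locations $t_i$ may be either integers or arbitrary reals. Comparing the global cost with a rational threshold thus gives four decision problems. The penalised problem with integer locations is the one solved by CPOP, without its optional segment-length term. We denote by $L$ the bit length of the input.

The Exponential Time Hypothesis (ETH) states that, for some $c>0$, 3-SAT with $v$ variables cannot be solved in time $O(2^{cv})$ \cite{ipz}. It implies $\mathrm{FPT}\ne\mathrm{W[1]}$ \cite{cygan}.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item[(i)] Under ETH, none of the four problems can be solved in time $L^{o(\log L)}$.
\item[(ii)] Under ETH, neither constrained problem can be solved in time $F(K)L^{o(\sqrt K)}$, for any function $F$.
\item[(iii)] Both constrained problems are $\mathrm{W[1]}$-hard with parameter $K$. None of the four problems can be solved in polynomial time unless $\mathrm{FPT}=\mathrm{W[1]}$.
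\end{enumerate}
\end{theorem}

\subsection{Dual test for discarding changes}

A \emph{multiplier function} is a continuous function $\phi:\R\to\R$ that is affine between consecutive integers and vanishes outside $(0,n)$. Its values at $1,\ldots,n-1$ are arbitrary. The next identity is the summation by parts that underlies the dual of trend filtering \cite{l1tf}.

\begin{lemma}\label{lem:dual}
Let $\phi$ be a multiplier function and $z$ a fit. Define $\rr_t=\phi(t-1)-2\phi(t)+\phi(t+1)$ for $0\le t\le n$, and set $y=z-\rr$ and $C_y=\|\rr\|^2-2\langle\rr,z\rangle$. Every fit \eqref{eq:fit} satisfies $\langle\rr,f\rangle=\sum_i\delta_i\phi(t_i)$ and
\begin{equation}\label{eq:J}
\|y-f\|^2=C_y+J(f)\,,\qquad J(f):=\|f-z\|^2+2\sum_i\delta_i\phi(t_i)\,.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\phi$ and $\tau\mapsto\sum_t\rr_t(t-\tau)_+$ have the same slope changes and vanish for $\tau\ge n$, so they are equal. Since they vanish for $\tau\le0$, the vector $\rr$ is orthogonal to affine functions. This gives the first claim. The second follows by expanding $\|(f-z)+\rr\|^2$.
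\end{proof}

The expression $\|y-f\|^2-2\sum_i\delta_i\phi(t_i)$ is the Lagrangian of the constraints ``no change at time $t$''. By \eqref{eq:J} it is minimal at $z$, and $C_y$ is the dual value. Once the signs of the $\delta_i$ are known, a large value of $\phi$ with the same sign excludes a location. The following lemma provides these signs.

\begin{lemma}\label{lem:stable}
There is an absolute constant $c_*>0$ with the following property. Let $H$ be a multiple of $8$ and $n=(K+1)H$. Let $z$ have $K$ changes, of sizes $M_i$ with $|M_i|\ge1/2$, at integers $\tau_i$ with $|\tau_i-iH|\le H/8$. If $f$ has at most $K$ changes and $\|f-z\|\le c_*H^{3/2}$, then $f$ has exactly $K$ changes, and
\[
|\delta_i-M_i|\le\tfrac14\,,\qquad |t_i-\tau_i|<H/4\,,\qquad |t_i-\tau_i|=O\big(\|f-z\|/\sqrt H\big)\,.
\]
\end{lemma}

\subsection{Notations for cells and inner costs}
\label{subsec:notations}

The construction has $S$ cells and $B$ labels. We set
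\[
U=SB\,,\quad H=8C_2U^6\,,\quad \Phi=C_1U^2H\,,\quad n=4SH\,,\quad K=4S-1\,.
\]
Here $C_1$ is a sufficiently large absolute integer, and $C_2$ is an integer that is sufficiently large in terms of $C_1$. Unless stated otherwise, the constants in $O(\cdot)$ are absolute and do not depend on $C_1$ or $C_2$.

Cell $s$ is the interval $[4(s-1)H,4sH]$, which we identify with $[0,4H]$. On a cell, $\langle\cdot,\cdot\rangle_\circ$ and $\|\cdot\|_\circ$ denote the scalar product and norm over the integers, with weight $1/2$ at both ends. For $a\in\{0,\ldots,B\}$ we define three locations
\[
\tau(a)=(H+2a,\ 2H-4a,\ 3H+2a)\,.
\]
Let $E_a$ be the five-dimensional space of continuous piecewise linear functions on the cell whose changes lie in $\tau(a)$. The \emph{labels} are $1,\ldots,B$, and the \emph{inner cost} of label $a$ is the quadratic form
\[
q_a(x,x')=\frac1H\min\big\{\|h\|_\circ^2:\ h\in E_a,\ h(0)=x,\ h(4H)=x'\big\}\,.
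\]
We identify a form $\alpha x^2+2\gamma xx'+\alpha'x'^2$ with its symmetric matrix, use the operator norm, and call $\gamma$ its \emph{coupling}. Forms are composed by the associative operation
\[
(q*\tilde q)(x,x'')=\min_{x'}\big\{q(x,x')+\tilde q(x',x'')\big\}\,.
\]
A \emph{word} is a sequence of labels $w=a_1\cdots a_R$, and its form is $q_w=q_{a_1}*\cdots*q_{a_R}$. Finally, $\mathcal Q$ is the set of forms with both eigenvalues in $[1/4,1/3]$.

\begin{lemma}\label{lem:forms}
\leavevmode
\begin{enumerate}
\item[(a)] The form of a word of length $R$ belongs to $\mathcal Q$, and its coupling satisfies $|\gamma|\ge400^{-R}$.
\item[(b)] If two sequences of forms in $\mathcal Q$ are termwise within $\eps$, their compositions are within $4\eps/3$.
\end{enumerate}
\end{lemma}

\section{Dual construction of a time series}
\label{sec:dual}

\subsection{The chain problem}

The grid imposes the forms $q_a$. We show that the affine terms can be prescribed freely.

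\begin{definition}[Chain problem]
For each cell $s$, we are given a non-empty set of labels $\mathcal A_s$ and, for each $a\in\mathcal A_s$, a rational affine function $\ell_{s,a}$ on $\R^2$. The value of the chain is
\[
\mathcal V=\min_{a_s\in\mathcal A_s,\ x\in\R^{S+1}}\Big\{\frac{x_0^2+x_S^2}{2H}+\sum_{s=1}^S(q_{a_s}+\ell_{s,a_s})(x_{s-1},x_s)\Big\}\,.
\]
\end{definition}

\begin{theorem}\label{th:realise}
Given a chain, we can compute data $y_0,\ldots,y_n$ and rationals $C_y$, $\kappa>0$ and $\beta>0$ such that
\[
\Big|\frac{Q_K-C_y}{\kappa}-\mathcal V\Big|\le\frac1{10}\qquad\text{and}\qquad Q^\beta=Q_K+K\beta\,,
\]
for both integer and real locations. The running time is polynomial in $SB$ and the bit length of the chain.
\end{theorem}

\subsection{Triangles with a common area and centroid}

Let $T_a\in E_a$ be the triangle that equals $H$ at the middle location of $\tau(a)$ and vanishes outside the two outer ones. Its base has length $2H$, and its three locations add up to $6H$. Hence
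\begin{equation}\label{eq:moments}
\langle T_a,1\rangle_\circ=H^2\,,\qquad\langle T_a,t\rangle_\circ=2H^3\,,\qquad \|T_a\|_\circ^2-\|T_0\|_\circ^2=\frac{12a^2H}{H^2-36a^2}\,.
\end{equation}
The first two equalities allow one data vector to have $T_a$ as its projection on $E_a$, for all labels at once. The third shows that the labels are then almost tied. Small perturbations of these triangles produce the required affine terms.

\begin{lemma}\label{lem:target}
Let $a$ be a label, and let $\xi,\xi',e,\eta$ be rationals with $|\xi|,|\xi'|\le H^{-2}$, $|e|\le1$ and $\eta>0$. We can compute in polynomial time a function $p\in E_a$ such that:
\begin{enumerate}
\item[(a)] $p(0)=\xi$, $p(4H)=\xi'$, and $\|T_0\|_\circ^2-\|p\|_\circ^2$ is within $\eta$ of $e$;
\item[(b)] $T_0-p$ is orthogonal to affine functions on the cell, and $\|p-T_a\|_\infty=O(H^{-2})$;
\item[(c)] the function $\phi_p(\tau)=\langle T_0-p,(\cdot-\tau)_+\rangle_\circ$ is $O(B^3)$ on $[H,H+2B]\cup[3H,3H+2B]$, and is $O(B^2H)$ at $2H-4a$.
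\end{enumerate}
\end{lemma}

\subsection{Multipliers and decision functions}
\label{subsec:data}

Completing the square, we write
\[
(q_a+\ell_{s,a})(x,x')=q_a(x-\xi_{s,a},\,x'-\xi'_{s,a})+c_{s,a}\,.
\]
Let $\lambda$ be $H^{-2}$ divided by the largest of $1$ and all $|\xi_{s,a}|,|\xi'_{s,a}|,|c_{s,a}|$. Set $\kappa=H\lambda^2$. We apply Lemma~\ref{lem:target} with end values $\lambda\xi_{s,a}$ and $\lambda\xi'_{s,a}$, with $e=\kappa c_{s,a}$ and with $\eta=\kappa/(10S)$. Call the result $p_{s,a}$, and put $e_{s,a}=\|T_0\|_\circ^2-\|p_{s,a}\|_\circ^2$. Note that $|e_{s,a}|\le2H^{-3}$.

A location is \emph{allowed} if it is a boundary between two cells, or if it belongs to $\tau(a)$ in cell $s$ for some $a\in\mathcal A_s$. Allowed locations are even integers, and different labels use different ones. We define $\phi$ at $1,\ldots,n-1$ as follows:
\begin{itemize}
\item $\phi=0$ at cell boundaries;
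\item $\phi=\phi_{p_{s,a}}$ at the three locations $\tau(a)$ of cell $s$, for each $a\in\mathcal A_s$;
\item at every other integer, $\phi=-\Phi$ within distance $H/2$ of the centre of a cell, and $\phi=\Phi$ elsewhere.
\end{itemize}
Let $z_\partial(t)=\sum_{s=1}^{S-1}(t-4sH)_+$, and let $z$ be $z_\partial$ plus a copy of $T_0$ in each cell. It has a change at each $iH$, of size $M_i=-2$ at cell centres and $M_i=1$ otherwise. The data are $y=z-\rr$, as in Lemma~\ref{lem:dual}.

On cell $s$, the \emph{decision function} of label $a$ is $\mathbb D_{s,a}=\phi-\phi_{p_{s,a}}$. It vanishes on $\tau(a)$.

\begin{proposition}\label{prop:cell}
Let $f$ be a fit, and let $h_s$ be the restriction of $f-z_\partial$ to cell $s$. For any labels $a_s\in\mathcal A_s$,
\begin{equation}\label{eq:cell}
J(f)=\frac{h_1(0)^2+h_S(4H)^2}{2}+\sum_{s=1}^S\Big[\|h_s-p_{s,a_s}\|_\circ^2+e_{s,a_s}+2\sum_{i}\delta_i\,\mathbb D_{s,a_s}(t_i)\Big]\,,
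\end{equation}
where the inner sum runs over the changes in the interior of cell $s$.
\end{proposition}

\begin{proof}
The quantity $\|f-z\|^2$ equals the first term of \eqref{eq:cell} plus $\sum_s\|h_s-T_0\|_\circ^2$. With $p=p_{s,a_s}$ we have
\[
\|h_s-T_0\|_\circ^2=\|h_s-p\|_\circ^2+e_{s,a_s}-2\langle T_0-p,h_s\rangle_\circ\,.
\]
By Lemma~\ref{lem:target}(b), the last scalar product is $\sum_i\delta_i\phi_p(t_i)$. Changes at cell boundaries contribute nothing to the sum in \eqref{eq:J}.
\end{proof}

We call a fit \emph{regular} if, for each $s$, its changes in the interior of cell $s$ lie in $\tau(a_s)$ for one label $a_s\in\mathcal A_s$. For these fits the decision terms in \eqref{eq:cell} vanish. Write the values of $f-z_\partial$ at the cell ends as $\lambda x_0,\ldots,\lambda x_S$ and minimise over the remaining values. We obtain
\begin{equation}\label{eq:regular}
\Big|\min_{f\text{ regular}}J(f)-\kappa\mathcal V\Big|\le\frac\kappa{10}\,.
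\end{equation}
Appendix~\ref{app:realise} shows that the dual test discards all other fits, which proves Theorem~\ref{th:realise}.

\section{Segmentations sharing their convex term}
\label{sec:twins}

\subsection{Twin families}

\begin{definition}[Twin family]
An \emph{$\eps$-twin family} is a set of at least two words of the same length with the following properties. Their forms are pairwise within $\eps$. At each position, their labels are either all equal (a \emph{constant} position) or pairwise distinct (a \emph{varying} position).
\end{definition}

The second property ensures that a label at a varying position identifies its word. We can therefore attach a different affine term to each word. We need $\eps$ to be much smaller than the inverse of the time spent on the search.

\begin{proposition}\label{prop:twins}
Let $m\ge2$. In each case below, we can compute an $\eps$-twin family of $m$ words of length $R$.
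\begin{enumerate}
\item[(a)] Let $I\ge1$, let $R$ be a multiple of $2^I$, and let $B=(mR)^{3\cdot2^I}$. Then $\eps=m^{-RI}$, and the time is $(mR)^{O(R)}(\log H)^{O(1)}$.
\item[(b)] Let $c\ge2$ be an integer, $R=c^{c^2}$ and $B=16\cdot8^c(4c)^{c^2}m^5$. Then $\eps=8^{c^2}m^{-c}$, and the time is $F(c)(m\log H)^{O(1)}$ for a computable function $F$.
\end{enumerate}
\end{proposition}

The proof repeatedly concatenates words and keeps those whose forms nearly collide. This is the list-merging idea of Blum, Kalai and Wasserman \cite{bkw} and of Wagner \cite{wagner}, applied to the non-commutative operation $*$. The condition on positions comes from the sunflower lemma \cite{erdosrado}.

\subsection{Closed form for the value of the chain}

In the \emph{zero-sum problem}, we are given $G$ lists of $m$ integers $\theta_{g,j}$ with $|\theta_{g,j}|\le\Theta$, where $\Theta\ge1$. The question is whether one can pick an entry from each list so that the sum is zero.

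\begin{theorem}\label{th:sum}
There is an absolute integer $\Gamma\ge2$ with the following property. Let $S=RG$. Suppose we are given a zero-sum instance and an $\eps$-twin family of $m$ words of length $R$, with
\begin{equation}\label{eq:precision}
\eps\le\Gamma^{-RG}\,\Theta^{-2}\,.
\end{equation}
Then we can compute in polynomial time a chain such that
\[
\Big|\mathcal V-\min_{j_1,\ldots,j_G}\Big(\sum_{g=1}^G\theta_{g,j_g}\Big)^2\Big|\le\frac1{10}\,.
\]
\end{theorem}

Each list is represented by a block of $R$ cells, which is forced to spell one word of the family. Up to an error of order $\eps$, the quadratic part of the cost is then a fixed tridiagonal matrix, and the minimum over $x$ is explicit. The resulting expression is a half-product, a class of functions whose minimisation is known to be hard \cite{badics}.

\section{Application to running-time lower bounds}
\label{sec:application}

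We now prove Theorem~\ref{th:main}. Under condition~\eqref{eq:precision}, Theorems~\ref{th:realise} and~\ref{th:sum} give
\begin{equation}\label{eq:equiv}
\text{a zero sum exists}\iff Q_K\le C_y+\frac\kappa2\iff Q^\beta\le C_y+\frac\kappa2+K\beta\,,
\end{equation}
for both integer and real locations. It remains to choose the parameters. The two ways of obtaining hard zero-sum instances below are standard \cite{patrascu,downey}.

\subsection{Proof of parts (i) and (ii)}

We use the following consequence of the sparsification lemma \cite{ipz} and the textbook reduction from 3-SAT, padded with zero items. Under ETH there is $\delta_0>0$ such that Subset Sum with $\nu$ items, whose items and target are at most $2^\nu$, cannot be solved in time $O(2^{\delta_0\nu})$.

Fix an integer $\rho$, to be chosen below, and set $I=\rho\lceil\log_2(16\Gamma)\rceil$. Let $G\le\sqrt\nu$ be a positive multiple of $\rho2^I$, and put
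\[
R=G/\rho\,,\qquad b=\lceil\nu/G\rceil\,,\qquad m=2^b\,.
\]
Split the items into $G$ groups of $b$ items, adding zeros if necessary. List the $m$ subset sums of each group, and subtract the target from the entries of the first list. This gives an equivalent zero-sum instance with $\Theta=4^\nu$.

Since $RG\le\nu$ and $m^R\ge2^{\nu/\rho}$, the family of Proposition~\ref{prop:twins}(a) satisfies
\[
\eps=m^{-RI}\le(16\Gamma)^{-\nu}\le\Gamma^{-RG}\Theta^{-2}\,.
\]
We have $R\le m$ and $bG\le2\nu$, so finding this family takes time $2^{O(\nu/\rho)}$ times a polynomial in $\nu$. The constant in the exponent is absolute. We choose $\rho$ so that this time is $O(2^{\delta_0\nu/2})$.

Now $\rho$ and $I$ are constants, $B\le2^{6\cdot2^Ib}$ and $S\le\nu\le b^2$. The rest of the reduction therefore takes time at most $2^{C\nu/G}$, where $C$ depends only on $\delta_0$. It produces an instance with
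\[
L\le2^{C\nu/G}\,,\qquad K=4G^2/\rho-1\,.
\]
For (i), take the largest admissible $G$. Then $\log L=O(C\sqrt\nu)$, and an algorithm running in time $L^{o(\log L)}$ would decide \eqref{eq:equiv} in time $2^{o(\nu)}$.

For (ii), an algorithm running in time $F(K)L^{o(\sqrt K)}$ would decide \eqref{eq:equiv} in time $F(K)2^{C\nu\,o(G)/G}$. For a sufficiently large constant $G$, both this time and the time of the reduction are $O(2^{\delta_0\nu})$. In both cases ETH fails. \qed

\subsection{Proof of part (iii)}

In Multicoloured Clique, the vertices $1,\ldots,m_0$ of a graph are coloured with $k\ge2$ colours, and we look for a clique with one vertex of each colour. This problem is $\mathrm{W[1]}$-hard with parameter $k$ \cite{cygan}.

Assign to the ordered pairs $(i,j)$ of distinct colours the distinct powers $\omega_{ij}$ of $m_0+1$ with exponents $0,\ldots,k(k-1)-1$. For each colour $i$, make a list of the numbers $v\sum_{j\ne i}\omega_{ij}$, where $v$ has colour $i$. For each pair $i<j$, make a list of the numbers $-u\omega_{ij}-v\omega_{ji}$, where $uv$ is an edge whose ends have colours $i$ and $j$ respectively. We may assume that no list is empty.

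In a sum of one entry per list, the coefficient of each $\omega_{ij}$ is a difference of two vertex numbers. The sum is zero exactly when all these differences vanish, that is, when the entries describe a clique. We have $G=k+\binom k2$ and may take $\Theta=(m_0+1)^{k^2}$.

Set $c=k^2+1$ and $R=c^{c^2}$. By repeating entries, extend all lists to length
\[
m=\max\big\{(m_0+1)^2,\ 8^{c^2}\Gamma^{RG}\big\}\,.
\]
Proposition~\ref{prop:twins}(b) gives $\eps=(8^{c^2}/m)\,m^{-k^2}\le\Gamma^{-RG}\Theta^{-2}$. The whole reduction takes time $F(k)m_0^{O(1)}$ for a computable $F$, and $K=4RG-1$ depends only on $k$. This proves $\mathrm{W[1]}$-hardness. By \eqref{eq:equiv}, a polynomial algorithm for any of the four problems would make Multicoloured Clique fixed-parameter tractable. \qed

\begin{remark}\label{rem:limit}
The form of a word of length $R$ has rational coefficients with denominators at most $H^{O(R)}$. Two such forms are thus equal or at distance at least $H^{-O(R)}$. Unless the twins have exactly equal forms, condition~\eqref{eq:precision} forces $G=O(\log H)$. The zero-sum instance then has only $m^G\le H^{O(\log H)}$ possible choices. So Theorem~\ref{th:sum} cannot improve on part (i) without exact coincidences. We do not know whether any exist.
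\end{remark}

\section{Conclusion}

Unless $\mathrm{FPT}=\mathrm{W[1]}$, changes in slope cannot be detected exactly in polynomial time, even in a univariate, unweighted and equally spaced series. In particular, no pruning rule can give CPOP a polynomial worst-case running time. The continuity constraint alone is responsible, since the problem without it takes quadratic time.

The hard instances depend on very fine ties between segmentations. They are consistent with the good practical behaviour of CPOP and with the approximation scheme of \cite{aronov}. Two questions remain. The first is whether the problem is NP-hard or admits a quasi-polynomial algorithm. The second is where the true exponent lies between $\sqrt K$ and $K$.

\appendix

\section{Proofs of Section \ref{sec:problem}}

\subsection{Proof of Lemma \ref{lem:stable}}

The windows $(\tau_i-H/4,\tau_i+H/4)$ are disjoint. They are separated from each other, and from $0$ and $n$, by gaps of length at least $H/4$. On window $i$, the function $z$ equals $\frac{M_i}2|t-\tau_i|$ plus an affine function. Its distance from the affine functions there is at least an absolute constant times $H^{3/2}$. If $c_*$ is small, each window must therefore contain a change of $f$. Hence each contains exactly one, and $f$ has no other change.

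On each gap, $f-z$ is affine and has norm at most $D=\|f-z\|$. This affine function has slope $O(DH^{-3/2})$, and its values are $O(DH^{-1/2})$ within distance $H$ of the gap. The affine functions of the two gaps next to window $i$ differ by
\[
\delta_i(t-t_i)-M_i(t-\tau_i)\,.
\]
The slope of this difference gives $|\delta_i-M_i|=O(DH^{-3/2})$, which is at most $1/4$ for small $c_*$. In particular $|\delta_i|\ge1/4$. Its value at $\tau_i$ then gives $|t_i-\tau_i|=O(DH^{-1/2})$. \qed

\subsection{Proof of Lemma \ref{lem:forms}}

Let $h$ be affine on an integer interval of length $l$, with end values $u$ and $v$. The sum of its squares, with weight $1/2$ at both ends, is
\begin{equation}\label{eq:trapezoid}
\frac l3(u^2+uv+v^2)+\frac{(v-u)^2}{6l}\,.
\end{equation}
We use as coordinates on $E_a$ the values at $0$, at the three points of $\tau(a)$ and at $4H$. By \eqref{eq:trapezoid}, the matrix of $\frac6H\|\cdot\|_\circ^2$ is within $O(B/H)$ of the tridiagonal matrix with diagonal $(2,4,4,4,2)$ and off-diagonal entries $1$. The inverse of its central $3\times3$ block has first row $(15,-4,1)/56$. Eliminating the three interior values gives
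\[
q_a(x,x')=\frac{97x^2-2xx'+97x'^2}{336}+O(B/H)(x^2+x'^2)\,.
\]
The limiting eigenvalues are $96/336$ and $98/336$. For large $C_2$, we thus have $q_a\in\mathcal Q$, with a coupling of absolute value at least $1/400$.

The set $\mathcal Q$ is closed under composition. For the lower bound, use $q(x,x')\ge x^2/4$ and $\tilde q(x',x'')\ge x''^2/4$. For the upper bound, take $x'=0$. The coupling of $q*\tilde q$ is $-\gamma\tilde\gamma/(\alpha'+\tilde\alpha)$, and $0<\alpha'+\tilde\alpha\le2/3$. This proves (a).

If $q,\tilde q\in\mathcal Q$ are within $\eps$, then $\tilde q\le(1+4\eps)q$. Such inequalities are preserved by sums and by minimisation. The second composition thus exceeds the first by at most $\frac{4\eps}3(x^2+x'^2)$. Symmetry gives (b). \qed

\section{Proofs of Section \ref{sec:dual}}

\subsection{Proof of Lemma \ref{lem:target}}

We first check \eqref{eq:moments}. The function $T_a$ is the sum over integers $t$ of $T_a(t)\,(1-|\cdot-t|)_+$. Its discrete moments of orders $0$ and $1$ therefore equal its integral moments, which are given by its area $H^2$ and its centroid $2H$. The last equality follows from \eqref{eq:trapezoid} with $l=H\pm6a$.

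Consider the linear map
\[
E_a\ni\pi\longmapsto\Big(\pi(0),\ \pi(4H),\ \frac{\langle\pi,1\rangle_\circ}{H},\ \frac{\langle\pi,t\rangle_\circ}{H^2},\ \frac{\langle\pi,T_a\rangle_\circ}{H^2}\Big)\,.
\]
In the coordinates used above, its matrix has entries $O(1)$. On the three interior coordinates, its last three rows are within $O(B/H)$ of $(1,1,1)$, $(1,2,3)$ and $\frac16(1,4,1)$. These have determinant $-1$. The map is therefore invertible, with an inverse of norm $O(1)$.

Let $\pi_0$ and $\pi_1$ be the preimages of $(\xi,\xi',0,0,0)$ and $(0,0,0,0,H^{-2})$. Both have supremum norm $O(H^{-2})$. For $|\mu|\le1$, the function $p=T_a+\pi_0+\mu\pi_1$ has the required end values and, by \eqref{eq:moments}, satisfies (b). Moreover,
\[
\|T_0\|_\circ^2-\|p\|_\circ^2=-2\mu-\frac{12a^2H}{H^2-36a^2}-\|\pi_0+\mu\pi_1\|_\circ^2\,.
\]
This function of $\mu$ is $O(1)$-Lipschitz on $[-1,1]$. It exceeds $1$ at $\mu=-1$ and is below $-1$ at $\mu=1$. Bisection gives a rational $\mu$ satisfying (a).

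We turn to (c). The perturbation $p-T_a$ contributes $O(1)$ to $\phi_p$ throughout the cell. For $\tau\in[3H,3H+2B]$, the sum defining $\langle T_0-T_a,(\cdot-\tau)_+\rangle_\circ$ has $O(B)$ non-zero terms, each of size $O(B^2)$. The same holds for $\tau\in[H,H+2B]$, once $(t-\tau)_+$ is replaced by $(\tau-t)_+$. These two functions differ by an affine function, so \eqref{eq:moments} permits the replacement.

For the middle location, let $d_1,d_2,d_3$ be the slope changes of $T_a$. They equal $(1,-2,1)+O(B/H)$, and
\[
\sum_{i=1}^3d_i\,\phi_p(\tau_i(a))=\langle T_0-p,T_a\rangle_\circ=\frac{\|T_0\|_\circ^2-\|T_a\|_\circ^2-\|T_0-T_a\|_\circ^2}{2}-\mu\,.
\]
Since $\|T_0-T_a\|_\infty=O(B)$, the right-hand side is $O(B^2H)$. The terms $i=1$ and $i=3$ are $O(B^3)$, so $\phi_p(2H-4a)=O(B^2H)$. \qed

\subsection{Proof of Theorem \ref{th:realise}}
\label{app:realise}

The construction of Section~\ref{subsec:data} takes polynomial time. By Lemma~\ref{lem:target}(c), $\phi=O(B^2H)$ at all allowed locations. For large $C_1$, these values are at most $\Phi/2$ in absolute value. The vector $\rr$ has $O(U)$ non-zero entries, each $O(\Phi)$, so
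\begin{equation}\label{eq:rnorm}
\|\rr\|^2=O(C_1^2U^5H^2)\,.
\end{equation}

Regular fits have at most $K$ changes, all at integers. Taking $x=0$ gives a regular fit with $J\le3SH^{-3}\le1$. By \eqref{eq:J} and \eqref{eq:regular}, the estimate on $Q_K$ follows from this claim: \emph{if $f$ has at most $K$ changes, at real locations, and $J(f)\le1$, then some regular fit has a cost no larger than that of $f$.}

\medskip
\noindent{\it Step 1: signs of the changes.} By the choice of signs, $\langle\rr,z\rangle=\sum_iM_i\phi(iH)\ge0$. Thus $\|y-f\|^2\le\|\rr\|^2+1$ and $\|f-z\|\le2\|\rr\|+1$. By \eqref{eq:rnorm}, this is at most $c_*H^{3/2}$ for large $C_2$. Lemma~\ref{lem:stable} shows that $f$ has exactly $K$ changes, with $|t_i-iH|<H/4$ and $1/2\le|\delta_i|\le3$. It also shows that $\delta_i$ has the sign $\sigma_i$ of $M_i$.

\medskip
\noindent{\it Step 2: discarding the locations that are not allowed.} At each integer at distance less than $H/2$ from $iH$, the value of $\sigma_i\phi$ is $O(B^2H)$ if the location is allowed, and $\Phi$ otherwise. Each term $\delta_i\phi(t_i)$ is therefore at least $-O(B^2H)$. From $J(f)\le1$ we deduce
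\[
\|f-z\|^2=O(SB^2H)\qquad\text{and}\qquad\sigma_i\phi(t_i)\le O(SB^2H)<\Phi\,.
\]
So $t_i$ is at a distance $\eta_i<1$ from an allowed location $o_i$. The integers $o_i\pm1$ are odd, hence not allowed. It follows that $\sigma_i(\phi(t_i)-\phi(o_i))\ge\eta_i\Phi/2$.

Replace each $t_i$ by $o_i$ in \eqref{eq:fit}, and let $\eta=\sum_i\eta_i\le K$. The term $2\sum_i\delta_i\phi(t_i)$ decreases by at least $\eta\Phi/2$. The values of $f$ move by at most $3\eta$, so $\|f-z\|^2$ increases by at most
\[
6\eta\sqrt{n+1}\,\|f-z\|+9\eta^2(n+1)=O(\eta U^2H)\,.
\]
For large $C_1$, the cost does not increase. We may now assume that all the changes of $f$ are at allowed locations.

\medskip
\noindent{\it Step 3: discarding mixed labels.} Each cell has three interior changes. Let $a_s$ be the label of the middle one in cell $s$. The function $\mathbb D_{s,a_s}$ vanishes at that change, and by Lemma~\ref{lem:target}(c) it is $O(B^3)$ at the other two. Equation~\eqref{eq:cell} gives
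\[
\frac{h_1(0)^2+h_S(4H)^2}{2}+\sum_s\|h_s-p_{s,a_s}\|_\circ^2=O(SB^3)\,.
\]
Let $z'$ be $z_\partial$ plus the triangle $T_{a_s}$ in each cell $s$. By Lemma~\ref{lem:target}(b), $\|f-z'\|^2=O(SB^3)$. We apply Lemma~\ref{lem:stable} with $z'$ in place of $z$. Each change of $f$ is within $O(\sqrt{SB^3/H})<1$ of the corresponding change of $z'$. Both are integers, so they coincide. Hence $f$ is regular, which proves the claim.

\medskip
\noindent{\it The penalised cost.} We have $Q_K\le\|y-z\|^2=\|\rr\|^2$. Set $\beta=2\|\rr\|^2$. A fit with more than $K$ changes has a penalised cost of at least $(K+1)\beta>Q_K+K\beta$. A fit with fewer than $K$ changes satisfies $\|f-z\|>c_*H^{3/2}$, by Lemma~\ref{lem:stable}. For large $C_2$, Equation~\eqref{eq:rnorm} then gives
\[
\|y-f\|^2>\big(c_*H^{3/2}-\|\rr\|\big)^2>(2K+1)\|\rr\|^2\ge Q_K+K\beta\,.
\]
Only fits with exactly $K$ changes matter in either problem, so $Q^\beta=Q_K+K\beta$. \qed

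\section{Proofs of Section \ref{sec:twins}}

\subsection{Proof of Proposition \ref{prop:twins}}

We use two facts.

\emph{Boxes.} A set of forms of diameter at most $\eps$ can be split into $D^3$ boxes of diameter at most $2\eps/D$. It suffices to cut the range of each of the three matrix entries into $D$ equal parts.

\emph{Sunflowers.} Among more than $l!\,(p-1)^l$ distinct sequences of length $l$, we can find in polynomial time $p$ sequences whose entries at each position are all equal or pairwise distinct. This is the sunflower lemma \cite{erdosrado} (see \cite{cygan} for the algorithm), applied to the sets of pairs (position, entry).

\medskip
\noindent{\it Case (a).} Let $D=(mR)^R$. We start with all $D^3$ words of length $R/2^I$. Their forms lie in $\mathcal Q$, so they have diameter at most $1$.

Suppose we have $D^3$ words of equal length whose forms have diameter at most $\eps$. By Lemma~\ref{lem:forms}(b), the $D^6$ concatenations of two of them have diameter at most $4\eps/3$. One of the $D^3$ boxes contains at least $D^3$ of these words, and we keep exactly that many. Their diameter is at most $3\eps/D$.

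After $I$ rounds we have $D^3$ words of length $R$, with diameter at most $(3/D)^I\le m^{-RI}$. Since $D^3>R!\,(m-1)^R$, they contain a sunflower of $m$ words. The form of a word is computed in time polynomial in $R$ and $\log H$, which gives the stated running time.

\medskip
\noindent{\it Case (b).} Let $D=\lceil m^{1/c}\rceil$ and $N=D^3$, so that $N^c\le8^cm^3$. We describe one round, starting from an $\eps$-twin family of $p\ge2N$ words.

Split the family into $N$ boxes. Cut each box into groups of $p_1=\lfloor p/(2N)\rfloor\ge p/(4N)$ words, and discard the remainders. At least $(p-Np_1)/p_1\ge N$ groups are obtained. Keep $N$ of them and choose a representative in each.

The $N^c$ concatenations of $c$ representatives have diameter at most $4\eps/3$. At least $N^{c-1}$ of them lie in one box, of diameter at most $8\eps/(3D)$. Viewed as sequences of $c$ groups, they contain a sunflower of $p_2=\lceil N^{1-1/c}/c\rceil$ sequences. If $p_2=1$, we regard all $c$ coordinates as varying.

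For each of these sequences and each $i\le p_1$, we build a word. At varying coordinates we use the $i$th word of the group, and at constant coordinates we use its representative. At a varying coordinate, the $p_1p_2$ new words use distinct members of the old family. Thus every position of the new words is again constant or varying. By Lemma~\ref{lem:forms}(b), replacing the representatives moves a form by at most $8\eps/(3D)$. We obtain an $(8\eps/D)$-twin family of at least $p/(4cN^{1/c})$ words, which are $c$ times longer.

We start with the $B$ words of length one and perform $c^2$ rounds. The size of the family always remains at least
\[
\frac{B}{(4c)^{c^2}N^c}\ge16m^2\ge\max\{2N,m\}\,.
\]
The final diameter is at most $(8/D)^{c^2}\le8^{c^2}m^{-c}$, and we keep $m$ words. Each round handles $O(B+N^c)$ words of length at most $R$, which gives the stated running time. \qed

\subsection{Proof of Theorem \ref{th:sum}}

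We first show that an affine term placed on one factor of a composition controls the whole composition.

\begin{lemma}\label{lem:transfer}
Let $q^1,\ldots,q^l\in\mathcal Q$ have non-zero couplings, and fix $i\le l$. For every affine function $\ell$ on $\R^2$ there is an affine function $\tilde\ell$ such that
\[
\min_{x_1,\ldots,x_{l-1}}\Big\{\sum_{j=1}^lq^j(x_{j-1},x_j)+\tilde\ell(x_{i-1},x_i)\Big\}=(q^1*\cdots*q^l+\ell)(x_0,x_l)\,.
\]
For rational inputs, $\tilde\ell$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Write $x=\hat x+x^\circ$, where $\hat x$ minimises the quadratic part for the given end values and $x^\circ$ vanishes at both ends. The quadratic part has no cross term between $\hat x$ and $x^\circ$. The left-hand side is thus the composition, plus $\tilde\ell(\hat x_{i-1},\hat x_i)$, plus a constant that depends only on the linear part of $\tilde\ell$.

The vector $\hat x$ satisfies a three-term recurrence whose outer coefficients are the couplings. Two consecutive entries therefore determine it, and the linear map $(x_0,x_l)\mapsto(\hat x_{i-1},\hat x_i)$ is invertible. We choose the linear part of $\tilde\ell$ by inverting this map, and then adjust its constant term.
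\end{proof}

Let $w_1,\ldots,w_m$ be the twins. We divide the $S$ cells into $G$ blocks of $R$ cells. At each position of a block, we allow the labels that the twins use at that position.

\medskip
\noindent{\it Step 1: each block spells one word.} We claim that, for any rational affine functions $\ell^{g,j}$, we can compute a chain with value
\begin{equation}\label{eq:blocks}
\mathcal V=\min_{j_1,\ldots,j_G,\ x\in\R^{G+1}}\Big\{\frac{x_0^2+x_G^2}{2H}+\sum_{g=1}^G(q_{w_{j_g}}+\ell^{g,j_g})(x_{g-1},x_g)\Big\}\,.
\end{equation}

Cut each block into runs of consecutive cells, each containing exactly one varying position. Cells at constant positions receive no affine term. The label at the varying position selects an index $j$, and with it a form $q^{\mathrm{run},j}\in\mathcal Q$ for the run. By Lemmas~\ref{lem:forms} and~\ref{lem:transfer}, we can arrange that the cost of the run, minimised over its interior variables, is $q^{\mathrm{run},j}$ plus any affine function of its two end variables. This function may depend on $j$.

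When a run selects $j$, define its shifted end variables $\tilde x,\tilde x'$ by subtracting $\Lambda j$ at each end that is interior to the block. There is no shift at the ends of the block. We give the run the cost $q^{\mathrm{run},j}(\tilde x,\tilde x')$. To the first run of block $g$ we also add an affine function $\tilde\ell^{g,j}(\tilde x,\tilde x')$. We choose it, by Lemma~\ref{lem:transfer} again, so that the block has cost $q_{w_j}+\ell^{g,j}$ when all its runs select $j$. This choice does not depend on $\Lambda$.

Let $\Xi\ge1$ bound the absolute values of the coefficients of all $\tilde\ell^{g,j}$, and set $\Lambda=10G\Xi$. If the runs agree within each block and all shifted variables are zero, the total cost is at most $G\X i$.

In general, each run costs at least $(\tilde x^2+\tilde x'^2)/8$, less $5\Xi^2$ if it is the first of its block. If two adjacent runs of a block disagree, their shifted values at the common end differ by at least $\Lambda$. The total cost is then at least $\Lambda^2/16-5G\Xi^2>G\Xi$. Disagreement is therefore never optimal, which proves \eqref{eq:blocks}.

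\medskip
\noindent{\it Step 2: the closed form.} For $\mathbf j=(j_1,\ldots,j_G)$, let $A_{\mathbf j}$ be the matrix of the quadratic part of \eqref{eq:blocks}, indexed by $0,\ldots,G$. Put $A=A_{(1,\ldots,1)}$. These matrices are tridiagonal, their eigenvalues are at least $1/4$, and $\|A_{\mathbf j}-A\|\le2\eps$. Hence
\begin{equation}\label{eq:inverse}
\|A_{\mathbf j}^{-1}-A^{-1}\|\le32\eps\,.
\end{equation}
The entries of $A$ next to the diagonal all equal the coupling $\gamma$ of $q_{w_1}$.

Let $\mathbf u$ be the vector with $u_0=1$ and $(A\mathbf u)_i=0$ for $0\le i<G$. Let $\mathbf v$ be column $0$ of $A^{-1}$. Column $i'$ of $A^{-1}$ satisfies the same homogeneous equations as $\mathbf u$ in rows $0,\ldots,i'-1$, and its first entry is $v_{i'}$. This gives the classical formula
\begin{equation}\label{eq:green}
(A^{-1})_{ii'}=u_iv_{i'}\qquad\text{for }i\le i'\,.
\end{equation}
Row $0$ gives $u_0v_1-u_1v_0=1/\gamma$. The interior rows then give $u_{g-1}v_g-u_gv_{g-1}=1/\gamma$ for every $g$. So there is a unique vector $\bb_g$, supported on $\{g-1,g\}$, such that
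\[
\bb_g\cdot\mathbf u=1\,,\qquad\bb_g\cdot\mathbf v=-1\,.
\]
By \eqref{eq:green}, $\bb_g^TA^{-1}\bb_{g'}=(\bb_g\cdot\mathbf u)(\bb_{g'}\cdot\mathbf v)=-1$ whenever $g<g'$. We set
\[
\ell^{g,j}(x_{g-1},x_g)=-2\theta_{g,j}\,\bb_g\cdot x+\theta_{g,j}^2\big(1+\bb_g^TA^{-1}\bb_g\big)\,.
\]

Fix $\mathbf j$, and write $\theta_g=\theta_{g,j_g}$ and $\bb=\sum_g\theta_g\bb_g$. Then
\[
\bb^TA^{-1}\bb=\sum_g\theta_g^2\,\bb_g^TA^{-1}\bb_g-\sum_{g\ne g'}\theta_g\theta_{g'}\,.
\]
The minimum over $x$ in \eqref{eq:blocks} is therefore
\begin{equation}\label{eq:closed}
\sum_g\theta_g^2\big(1+\bb_g^TA^{-1}\bb_g\big)-\bb^TA_{\mathbf j}^{-1}\bb=\Big(\sum_g\theta_g\Big)^2+\bb^T\big(A^{-1}-A_{\mathbf j}^{-1}\big)\bb\,.
\end{equation}

\medskip
\noindent{\it Step 3: the error term.} The entries of $A$ have absolute value at most $1$. The recurrence for $\mathbf u$ and Lemma~\ref{lem:forms}(a) give $|u_i|\le(2/|\gamma|)^i\le800^{RG}$. We also have $|v_i|\le4$. By Cramer's rule, the two entries of $\bb_g$ are at most $800^{RG}+4$ in absolute value. Hence
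\[
\|\bb\|\le2G\Theta\,(800^{RG}+4)\,.
\]
By \eqref{eq:inverse} and \eqref{eq:precision}, the last term of \eqref{eq:closed} is at most $1/10$ in absolute value, for a sufficiently large absolute constant $\Gamma$.

All the coefficients come from a fixed number of stages of rational linear algebra on matrices of polynomial size. The construction thus takes polynomial time. \qed

\begin{thebibliography}{99}

\bibitem{aronov} B.~Aronov, T.~Asano, N.~Katoh, K.~Mehlhorn and T.~Tokuyama. Polyline fitting of planar points under min-sum criteria. \emph{Int. J. Comput. Geom. Appl.}, 16, 2006.

\bibitem{arora} R.~Arora, A.~Basu, P.~Mianjy and A.~Mukherjee. Understanding deep neural networks with rectified linear units. \emph{ICLR}, 2018.

\bibitem{badics} T.~Badics and E.~Boros. Minimization of half-products. \emph{Math. Oper. Res.}, 23, 1998.

\bibitem{beaulieu} C.~Beaulieu, C.~Gallagher, R.~Killick, R.~Lund and X.~Shi. A recent surge in global warming is not detectable yet. \emph{Commun. Earth Environ.}, 5, 2024.

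\bibitem{bellmanroth} R.~Bellman and R.~Roth. Curve fitting by segmented straight lines. \emph{J. Amer. Statist. Assoc.}, 64, 1969.

\bibitem{bkw} A.~Blum, A.~Kalai and H.~Wasserman. Noise-tolerant learning, the parity problem, and the statistical query model. \emph{J. ACM}, 50, 2003.

\bibitem{cygan} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{downey} R.~G. Downey and M.~R. Fellows. \emph{Parameterized Complexity}. Springer, 1999.

\bibitem{erdosrado} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35, 1960.

\bibitem{cpop} P.~Fearnhead, R.~Maidstone and A.~Letchford. Detecting changes in slope with an $L_0$ penalty. \emph{J. Comput. Graph. Statist.}, 28, 2019.

\bibitem{froese} V.~Froese and C.~Hertrich. Training neural networks is NP-hard in fixed dimension. \emph{NeurIPS}, 2023.

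\bibitem{hudson} D.~J. Hudson. Fitting segmented curves whose join points have to be estimated. \emph{J. Amer. Statist. Assoc.}, 61, 1966.

\bibitem{ipz} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.}, 63, 2001.

\bibitem{jackson} B.~Jackson, J.~D. Scargle et al. An algorithm for optimal partitioning of data on an interval. \emph{IEEE Signal Process. Lett.}, 12, 2005.

\bibitem{pelt} R.~Killick, P.~Fearnhead and I.~A. Eckley. Optimal detection of changepoints with a linear computational cost. \emph{J. Amer. Statist. Assoc.}, 107, 2012.

\bibitem{joinpoint} H.-J. Kim, M.~P. Fay, E.~J. Feuer and D.~N. Midthune. Permutation tests for joinpoint regression with applications to cancer rates. \emph{Stat. Med.}, 19, 2000.

\bibitem{l1tf} S.-J. Kim, K.~Koh, S.~Boyd and D.~Gorinevsky. $\ell_1$ trend filtering. \emph{SIAM Rev.}, 51, 2009.

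\bibitem{fpop} R.~Maidstone, T.~Hocking, G.~Rigaill and P.~Fearnhead. On optimal multiple changepoint algorithms for large data. \emph{Stat. Comput.}, 27, 2017.

\bibitem{naruladey} A.~Narula and S.~S. Dey. Polynomial-time solvability of the multi-dimensional slope change problem. arXiv:2611.18547, 2026.

\bibitem{mip} A.~Narula, S.~S. Dey and Y.~Xie. Change-point detection via piecewise linear fitting using MIP. arXiv:2602.11947, 2026.

\bibitem{patrascu} M.~P\u{a}tra\c{s}cu and R.~Williams. On the possibility of faster SAT algorithms. \emph{SODA}, 2010.

\bibitem{dust} V.~Runge, C.~Truong and S.~Quern\'e. DUST: a duality-based pruning method for exact multiple change-point detection. arXiv:2507.02467, 2025.

\bibitem{wagner} D.~Wagner. A generalized birthday problem. \emph{CRYPTO}, 2002.

\bibitem{weinmann} A.~Weinmann and M.~Storath. Iterative Potts and Blake--Zisserman minimization for the recovery of functions with discontinuities from indirect measurements. \emph{Proc. R. Soc. A}, 471, 2015.

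\end{thebibliography}

\end{document}
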